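\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Existentially closed fields with finite systems of operators}
\author{Claude}
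\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the theory of fields with a finite system of additive operators has a model companion, and that this companion is simple. This covers the actions of all finite-dimensional Hopf algebras and bialgebras, cocommutative or not, in every characteristic. For such actions we describe the existentially closed fields by a strong form of pseudo-algebraic closedness. Simplicity of the class of existentially closed models is proved without any finiteness assumption.
\end{abstract}

\maketitle

\section{Introduction}
A field with operators is a field with additive maps which obey some form of the Leibniz rule, and possibly further identities. Whether a theory of such fields has a model companion depends on these identities. The following cases have been studied.
\begin{itemize}
\item Finite groups: Sj\"ogren \cite{Sj} and Hoffmann--Kowalski \cite{HK}. The model companion $G$-TCF exists and is supersimple of SU-rank $|G|$.
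\item Finite group schemes, that is, finite-dimensional \emph{cocommutative} Hopf algebras: Hoffmann--Kowalski \cite{HK2}. A simple model companion exists.
\item Infinite groups: Hrushovski (see \cite{Ki}), Beyarslan--Kowalski \cite{BK1,BK2}, Yanagawa \cite{Ya}. By \cite[Theorem C]{Ya}, a model companion exists exactly for locally free groups and for certain locally finite groups.
\item Operators governed by a commutative algebra or ring scheme: Moosa--Scanlon \cite{MS}, Beyarslan--Hoffmann--Kamensky--Kowalski \cite{BHKK}, Dobrowolski--Le\'on S\'anchez \cite{DLS}, Gogolok \cite{Go}.
\end{itemize}
In this paper we show that the theorem of \cite{HK} needs only the finiteness of the group, and not the group itself.

We consider theories $T$ given by additive operators, bilinear product rules and arbitrary further identities. Such a theory is \emph{finite} if there are finitely many operators, their compositions are polynomials in the operators, and finitely many of the identities involve variables. No compatibility between the rules is assumed. We prove the following.
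\begin{enumerate}
\item Every finite $T$ has a model companion (Theorem \ref{mc}). All its completions are simple, and a completion is supersimple exactly when its models are perfect (Theorem \ref{super}).
\item Suppose that $T$ is \emph{linear}, for example the theory of actions of a finite-dimensional bialgebra. A model $K$ with constants $C$ is existentially closed if and only if no extension of $K$ increases $[K:C]$, and every $C$-variety which is integral over $K$ has a $C$-point (Theorem \ref{equiv}). If $K/C$ is separable, the SU-rank is $[K:C]$ (Corollary \ref{rank}).
\item For every $T$, finite or not, the class of existentially closed models is simple (Theorem \ref{simple}). In particular, whenever $T$ has a model companion, that companion is simple.
\end{enumerate}
For a finite group, (1) and (2) give back Theorems 2.10 and 3.29 and Proposition 4.9 of \cite{HK}.

The closest earlier results are \cite{HK2} and Gogolok's elementarity theorem \cite{Go}. The latter concerns operators governed by a commutative ring scheme. Its iterativity conditions, such as those coming from comonads, can be checked on field generators and hold for the trivial operators. Actions of a non-cocommutative Hopf algebra $H$ on fields (see \cite{EW} for many examples) lie outside both settings. The algebra $H^*$ is not commutative, so the usual prolongations are not available, and $[K:C]$ never reaches $\dim H$. A Tits endomorphism, whose square is the Frobenius map, lies outside them as well. Our way around this is to work with the linear span and the Zariski closure of the values of the operators. These are always commutative rings, although they depend on the field.

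Several ingredients are taken from elsewhere. The shape of our axioms and of Theorem \ref{equiv} comes from \cite{HK}, and the associated embeddings come from \cite{MS}. The bound on Galois groups in Section \ref{secgal} extends an argument for group actions from \cite[Lemma 3.5]{BK2}. The amalgamation in Section \ref{secmod} follows the pattern of \cite{CH,CP}. Simplicity without a model companion was introduced by Pillay \cite{Pi}, who proved it for a stable theory with one automorphism. Hyttinen and Kangas \cite{HyKa} treated fields with commuting automorphisms, and Hoffmann \cite{Ho} treated group actions under a boundedness assumption when a companion exists.

Section \ref{secmc} constructs the model companion. Section \ref{secalg} contains the algebra of existentially closed fields, and Section \ref{secmod} applies it to simplicity. Section \ref{seclast} shows why the hypotheses are needed and lists what remains open.

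\section{The theory of $T$-fields and its model companion}\label{secmc}
Let $\mathcal L$ be the language of rings with a set of extra constants and unary function symbols $\partial_i$ for $i\in I$, where $0\in I$. An \emph{identity} is a sentence $\forall\bar x\,(t=t')$ with $\mathcal L$-terms $t,t'$. We write $\partial=(\partial_i)_{i\in I}$ and abbreviate ``existentially closed'' to ``e.c.''

\begin{definition}
An \emph{operator theory} $T$ consists of the field axioms and a set of identities which includes the following.
\begin{itemize}
\item[(O1)] $\partial_0(x)=x$ and $\partial_i(x+y)=\partial_i(x)+\partial_i(y)$ for all $i$.
\item[(O2)] For each $i$, a \emph{product rule} $\partial_i(xy)=\sum_{j,l}c_{ijl}\,\partial_j(x)\partial_l(y)$, where the sum is finite and the $c_{ijl}$ are closed terms. The rule for $i=0$ is $\partial_0(xy)=\partial_0(x)\partial_0(y)$.
\end{itemize}
We require every finite subset of $I$ to lie in a \emph{packet}: a finite set $J\ni 0$ such that the rules for $i\in J$ involve only indices from $J$. Models of $T$ are called \emph{$T$-fields}. A \emph{weak field} is an $\mathcal L$-structure on a field which satisfies (O1) and (O2).
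\end{definition}

\begin{definition}
An operator theory is \emph{finite} if $I$ is finite, only finitely many of its identities contain variables, and these include \emph{composition rules}
\begin{itemize}
\item[(O3)] $\partial_i\partial_j(x)=R_{ij}(\partial x)$ for all $i,j\in I$,
\end{itemize}
where the $R_{ij}$ are polynomials with closed terms as coefficients. A finite theory is \emph{linear} if the $R_{ij}$ are linear forms, and each identity with variables outside (O1) and (O2) is a linear relation between compositions of the operators.
\end{definition}

\begin{example}\label{examples}
\begin{enumerate}
\item Let $H$ be a finite-dimensional bialgebra over a field $k$. An \emph{$H$-field} is a field containing $k$ with a $k$-linear action of $H$ such that $h(xy)=\sum h_{(1)}(x)h_{(2)}(y)$ and $h(1)=\varepsilon(h)$. Name the elements of $k$ and take as operators a basis of $H$ containing $1$. We obtain a linear theory. Finite groups, finite monoids, finite group schemes, Taft algebras and small quantum groups are special cases.
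\item Fields of characteristic $p$ with an endomorphism $\sigma$ satisfying $\sigma(\sigma(x))=x^p$ form a finite theory which is not linear. The fixed field of $\sigma$ is $\mathbb F_p$, so these structures cannot be analysed through their constants.
\item Actions of arbitrary bialgebras give operator theories, because each element lies in a finite-dimensional subcoalgebra. So do the operators of \cite{MS,BHKK} with any identities imposed on them. Derivations of the Frobenius map are included once $x\mapsto x^p$ is named as an operator.
\end{enumerate}
\end{example}

A \emph{block} is the tuple $f$ of all words $\partial_{i_1}\cdots\partial_{i_r}$ with $i_1,\dots,i_r\in J$, for a fixed packet $J$ and a fixed $r\geqslant1$. On a weak field $R$ it defines an additive map $f:R\to R^f$. For $r=1$ we write $f=\partial_J$.

\begin{remark}\label{blocks}
\begin{enumerate}
\item Repeated use of (O2) gives a bilinear map $\mu_f$, with closed terms as coefficients, such that $f(xy)=\mu_f(f(x),f(y))$ in all weak fields. Likewise, every term $t(x_1,\dots,x_m)$ equals a polynomial in $f(x_1),\dots,f(x_m)$ for a suitable block $f$.
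\item Let $R$ be a weak field and $\Omega\supseteq R$ a field. Under $\mu_f$, the $\Omega$-span of $f(R)$ in $\Omega^f$ is a finite-dimensional \emph{commutative} $\Omega$-algebra with unit $f(1)$, and $f$ is a ring homomorphism into it. Indeed, the axioms of a commutative algebra hold on the spanning set $f(R)$.
\item If $R_0$ is a substructure of a weak field, then so is $F_0=\Frac(R_0)$. For if $0\neq y\in R_0$, then $f(y)$ is not a zero divisor in the $F_0$-span of $f(R_0)$, so its inverse $f(1/y)$ lies in that span. In particular, the operators are determined by their values on field generators.
\end{enumerate}
\end{remark}

\begin{lemma}\label{subfield}
Let $R$ be a weak field, $\Omega\supseteq R$ an algebraically closed field and $f$ a block. Suppose that $Z\subseteq\Omega^f$ is Zariski closed, contains $f(1)$, and is closed under subtraction and $\mu_f$. Then $\{y\in R\mid f(y)\in Z\}$ is a subfield of $R$.
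\end{lemma}
\begin{proof}
This set is a subring. Let $y\ne0$ belong to it, let $B$ be the $\Omega$-span of $f(R)$, and put $Z'=Z\cap B$. Multiplication by $f(y)$ is a linear automorphism $\varphi$ of $B$ with $\varphi(Z')\subseteq Z'$. The descending chain of closed sets $\varphi^j(Z')$ stabilizes, so $\varphi(Z')=Z'$. Hence $f(1/y)=\varphi^{-1}(f(1))\in Z'$.
\end{proof}

For the rest of this section $T$ is finite.

\begin{lemma}\label{onto}
Let $F$ be a $T$-field, $B$ the $F$-span of $\partial(F)$, and $\chi:B\to F^{\alg}$ a homomorphism of $F$-algebras. Put $\sigma=\chi\circ\partial$. Then $F^{\alg}$ is algebraic over $\sigma(F)$, and $\sigma(K)\subseteq K^{\alg}$ for every $T$-subfield $K$ of $F$.
\end{lemma}
\begin{proof}
The $K$-span of $\partial(K)$ is a finite-dimensional $K$-algebra, which gives the last claim.

Extend $\sigma$ to an endomorphism of $\Omega=F^{\alg}$. On $F$ we have $\sigma=\sum_i c_i\partial_i$ with $c_i\in\Omega$. By (O3) and induction on $m$, there are polynomials $Q_m$ over $\Omega$ in $n=|I|$ variables such that $\sigma^m(y)=Q_m(\partial y)$ for all $y\in F$. The polynomials $Q_0,\dots,Q_n$ are algebraically dependent over $\Omega$. So a nontrivial linear combination of monomials in $y,\sigma(y),\dots,\sigma^n(y)$ vanishes on $F$.

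These monomials are characters of $F^\times$. By the linear independence of characters, two of them coincide. Thus there is a nonzero $e\in\mathbb Z^{n+1}$ such that $\prod_m\sigma^m(y)^{e_m}=1$ for all $y\in F^\times$. If $m$ is least with $e_m\neq0$, then $\sigma^m(y^{e_m})\in\sigma^{m+1}(\Omega)$, so $y^{e_m}\in\sigma(\Omega)$. Finally, $\sigma(\Omega)$ is algebraic over $\sigma(F)$.
\end{proof}

\begin{definition}
Let $K$ be a $T$-field and $X=(X_{i,l})_{i\in I,\,l\leqslant m}$. For a prime ideal $\pp$ of $K[X]$, let $x$ be the image of $X$ in $F=\Frac(K[X]/\pp)$. We call $\pp$ \emph{admissible} if $F$ has a $T$-field structure extending that of $K$ with $\partial_i(x_{0,l})=x_{i,l}$ for all $i,l$. Consider the following condition on $K$.
\begin{itemize}
\item[$(*)$] For every $m$, every admissible $\pp$ and every $h\in K[X]\setminus\pp$, there is $a\in K^m$ such that $\partial a$ is a zero of $\pp$ and $h(\partial a)\ne0$.
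\end{itemize}
\end{definition}

\begin{prop}\label{definable}
For lists of polynomials in $X$ of bounded length and degree, the property of generating an admissible prime ideal is defined by an $\mathcal L$-formula in the coefficients, uniformly in all $T$-fields.
\end{prop}
\begin{proof}
Let $K=\prod_sK_s/\mathcal U$ be an ultraproduct of $T$-fields. Let $\pp_s\subseteq K_s[X]$ be generated by such lists, and let $\pp\subseteq K[X]$ be generated by their ultraproduct. By the Keisler--Shelah theorem and compactness, it is enough to show that $\pp$ is admissible if and only if almost all $\pp_s$ are.

By \cite{DS}, $\pp$ is prime if and only if almost all $\pp_s$ are prime. In that case $F=K(x)$ embeds over $K$ in $F^*=\prod_sF_s/\mathcal U$, where $F_s=K_s(x_s)$, and $x$ goes to $(x_s)_s$. If almost all $\pp_s$ are admissible, then $F^*$ is a $T$-field in which $K[x]$ is a substructure, by (O3). So $\pp$ is admissible by Remark \ref{blocks}(3).

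Assume now that $\pp$ is admissible. Put $\Omega_s=F_s^{\alg}$ and $\Omega^*=\prod_s\Omega_s/\mathcal U\supseteq F^{\alg}$. An object given by finitely many parameters from $F$ has a counterpart over $F_s$. We apply \L o\'s's theorem to the triples $(\Omega_s,F_s,K_s)$, where $K_s$ carries its operators. All statements below hold for almost all $s$.

\emph{Step 1: operators on $K_s[x_s]$.} Let $B\subseteq F^I$ be the $F$-span of $\partial(F)$, and put
$$u_{i,l}=\partial(x_{i,l})=\big(R_{ji}((x_{k,l})_{k\in I})\big)_{j\in I}\in B.$$
The counterpart $B_s\subseteq F_s^I$ is a commutative $F_s$-algebra under the product rules, with unit $\partial(1)$. It contains $\partial(K_s)$ and the counterparts $u_s$ of the vectors $u$. The ring homomorphism $K_s[X]\to B_s$ which extends $\partial$ and sends $X$ to $u_s$ kills the generators of $\pp_s$. So it induces $\partial:K_s[x_s]\to B_s$. As in $F$, the $0$th coordinate of this map is the inclusion, and $\partial_i$ sends $(x_s)_{0,l}$ to $(x_s)_{i,l}$.

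\emph{Step 2: extension to $F_s$.} There are finitely many $F$-algebra homomorphisms $\chi:B\to\Omega^*$, and they take values in $F^{\alg}$. By Lemma \ref{onto}, for each of them $x$ is algebraic over $K(\chi(u))$. This is witnessed by finitely many polynomials. Hence $x_s$ is algebraic over $K_s(\chi(u_s))$ for every $F_s$-algebra homomorphism $\chi:B_s\to\Omega_s$.

Put $\sigma=\chi\circ\partial:K_s[x_s]\to\Omega_s$. As in Lemma \ref{onto}, $\sigma(K_s)\subseteq K_s^{\alg}$. Therefore
$$\trdeg\big(\sigma(x_s)/\sigma(K_s)\big)\geqslant\trdeg\big(\chi(u_s)/K_s\big)\geqslant\trdeg(x_s/K_s).$$
A proper quotient of an affine domain has smaller dimension, so $\sigma$ is injective. Since this holds for all $\chi$, the map $\partial$ sends nonzero elements to units of $B_s$. Thus it extends to $F_s$, which becomes a weak field.

\emph{Step 3: the identities.} Choose a block $f$ such that each of the finitely many identities with variables has the form $P(f(y_1),\dots,f(y_r))=0$ with $P$ a polynomial. Let $Z$ be the Zariski closure of $f(F)$ in $(\Omega^*)^f$. It is defined over $F$, it is closed under subtraction and $\mu_f$, and each $P$ vanishes on the corresponding power of $Z$. The counterpart $Z_s$ has the same properties and contains $f(K_s)$.

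The tuples $f(x_{i,l})$ are polynomials in $x$, computed from (O1), (O2) and the formula for $u_{i,l}$. The same polynomials compute $f((x_s)_{i,l})$, so these tuples lie in $Z_s$. By Lemma \ref{subfield}, $f(F_s)\subseteq Z_s$. Hence $F_s$ satisfies the identities with variables. The other identities hold because they hold in $K_s$. So $\pp_s$ is admissible.
\end{proof}

\begin{theorem}\label{mc}
Every finite operator theory $T$ has a model companion $T^{\mc}$, axiomatized by $T$ and $(*)$. In particular, for every finite-dimensional bialgebra $H$ over any field, the theory of $H$-fields has a model companion.
\end{theorem}
\begin{proof}
Condition $(*)$ is first-order by Proposition \ref{definable} and the bounds for ideal membership in \cite{DS}. As $T$ is inductive, it remains to see that $(*)$ characterizes the e.c.\ models.

An e.c.\ field $K$ satisfies $(*)$, since the required tuple exists in the extension $F$. Conversely, assume $(*)$, and let a tuple $a$ from an extension of $K$ satisfy a quantifier-free formula over $K$. By (O3) and Remark \ref{blocks}, $K(\partial a)$ is a $T$-field, so the ideal $\pp$ of $\partial a$ over $K$ is admissible. Also, the formula is a Boolean combination of polynomial equations in $\partial a$. Let $h$ be the product of those polynomials in it which are not in $\pp$. The tuple given by $(*)$ satisfies the formula.
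\end{proof}

\section{Algebraic properties of existentially closed $T$-fields}\label{secalg}
We first describe the e.c.\ models of a linear theory. Then we prove the facts about arbitrary operator theories which are needed for simplicity.

\subsection{Linear theories and their fields of constants}
In this subsection $T$ is linear. The \emph{constants} of a $T$-field $K$ are
$$C_K=\{c\in K\mid\partial(c)=c\,\partial(1)\}.$$
By (O2), these are the elements whose multiplication maps commute with all the operators. For an $H$-field, $C_K$ is the field of invariants.

The $K$-span $\mathcal A_K$ of the operators is a ring of additive endomorphisms of $K$, by (O2) and (O3). It contains $K$, and its left dimension $d(K)$ over $K$ is at most $|I|$. The Jacobson--Bourbaki theorem \cite[Ch.~I, \S2]{Ja} then gives
$$\mathcal A_K=\End_{C_K}(K),\qquad [K:C_K]=d(K).$$
Note that $d(K)$ is also the dimension of the $K$-span of $\partial(K)$. So for each $d$, the condition $d(K)\geqslant d$ is existential.

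\begin{definition}
A $T$-field $K$ is \emph{strict} if $d(L)=d(K)$ for every $T$-field $L\supseteq K$. A subfield $C\subseteq K$ is \emph{$K$-strongly PAC} if every affine $C$-scheme $V$ of finite type with $V_K$ integral has a $C$-point.
\end{definition}

For a finite group $G$, strictness means $d(K)=|G|$, as in \cite{HK}. If $H$ is not cocommutative, then $d(K)<\dim H$ for every $H$-field $K$. Otherwise the maps $(x,y)\mapsto\partial_j(x)\partial_l(y)$ would be linearly independent, and $xy=yx$ would give $c_{ijl}=c_{ilj}$.

\begin{lemma}\label{basechange}
Let $K$ be a $T$-field and $C=C_K$.
\begin{enumerate}
\item If $L\supseteq K$ is a $T$-field, then $K$ and $C_L$ are linearly disjoint over $C$. If $d(L)=d(K)$, then $L=K\otimes_CC_L$.
\item If $C'\supseteq C$ is a field and $L=K\otimes_CC'$ is a domain, then $L$ is a $T$-field extending $K$ with $C'\subseteq C_L$.
\end{enumerate}
\end{lemma}
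\begin{proof}
(1) Let $v_1,\dots,v_d$ be a $C$-basis of $K$. Since $\mathcal A_K=\End_C(K)$, there are $K$-linear combinations $\theta_j$ of the operators with $\theta_j(v_l)=\delta_{jl}$. They act $C_L$-linearly on $L$, so the $v_l$ are independent over $C_L$. The second claim follows by comparing degrees.

(2) The domain $L$ is finite over $C'$, so it is a field. The maps $\partial_i\otimes\id$ satisfy the identities with variables, because these are linear or bilinear.
\end{proof}

\begin{theorem}\label{equiv}
Let $T$ be linear, $K$ a $T$-field and $C=C_K$. The following are equivalent.
\begin{enumerate}
\item $K$ is a model of $T^{\mc}$.
\item $K$ is strict and $C$ is $K$-strongly PAC.
\item $K$ is strict, $C$ is PAC, and every polynomial over $C$ which is irreducible over $K$ has degree one.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ Strictness holds because lower bounds on $d$ are existential. If $V_K$ is integral, then $L=K\otimes_CC(V)$ is a $T$-field by Lemma \ref{basechange}(2), and $V$ has a point in $C_L$. Hence $V$ has a point in $C$.

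$(2)\Rightarrow(3)$ Apply (2) to geometrically integral varieties and to the schemes $\operatorname{Spec}C[X]/(q)$ with $q$ irreducible over $K$.

$(3)\Rightarrow(1)$ Let $L\supseteq K$ be a $T$-field. By Lemma \ref{basechange}(1), $L=K\otimes_CC_L$. The minimal polynomial over $C$ of an algebraic element of $C_L$ stays irreducible over $K$, so $C$ is algebraically closed in $C_L$. In characteristic $p$, the polynomials $X^p-c$ with $c\in C$ are reducible over $K$. So $C^{1/p}\subseteq K$, and $C_L$ is linearly disjoint from $C^{1/p}$. Thus $C_L/C$ is regular.

A PAC field is e.c.\ in its regular extensions \cite[Proposition 11.3.5]{FJ}. In coordinates with respect to a $C$-basis of $K$, the multiplication and the operators of $K$ and of $L$ are given by the same polynomials over $C$. Hence $K$ is e.c.\ in $L$.
\end{proof}

\begin{cor}\label{frattini}
Let $T$ be linear, $K\models T^{\mc}$ and $C=C_K$. Let $\Gamma$ be the permutation group induced by $\gal(C)$ on the set of $C$-embeddings $K\to C^{\alg}$. Then no proper subgroup of $\Gamma$ is transitive, and $\gal(C)\to\Gamma$ is the universal Frattini cover.
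\end{cor}
\begin{proof}
Let $C'\subseteq C^{\sep}$ be the fixed field of a closed subgroup acting transitively. Then $K\otimes_CC'$ is reduced and has one prime ideal, so it is a field. By Theorem \ref{equiv}(3), $C'=C$. This gives the first claim and shows that $\gal(C)\to\Gamma$ is a Frattini cover. The Galois group of a PAC field is projective, and a projective Frattini cover is universal \cite[Theorem 11.6.2, Proposition 22.6.1]{FJ}.
\end{proof}

\begin{example}\label{graded}
Let $H$ be the Hopf algebra of $k$-valued functions on a finite group $G$. An $H$-field is a $G$-graded field. Its support $A$ is an abelian subgroup of $G$, and $d(K)=|A|$. If $g\notin A$ centralizes $A$, then giving $t$ the degree $g$ yields a grading of $K(t)$ with larger support. So $K$ is strict if and only if $A$ is a maximal abelian subgroup. For $G=S_3$, both $2$ and $3$ occur as $d(K)$ for models of $T^{\mc}$.
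\end{example}

\subsection{Strongly regular extensions}\label{secreg}
From now on $T$ is an arbitrary operator theory. We fix an infinite e.c.\ $T$-field $E$, and in the rest of this section all weak fields contain $E$. Every $T$-field containing $E$ is regular over $E$, since $E$ is e.c.\ in it as a pure field.

For a block $f$, let $Z_f$ be the Zariski closure of $f(E)$ in a large algebraically closed field. It is defined over $E$, and $f(E)^m$ is dense in $Z_f^m$. So $Z_f$ is closed under subtraction and $\mu_f$. For a weak field $R$ put
$$R^\circ=\{y\in R\mid f(y)\in Z_f\text{ for every block }f\}.$$

\begin{lemma}\label{core}
$R^\circ$ is the largest $T$-subfield of $R$ containing $E$.
\end{lemma}
\begin{proof}
It is a subfield by Lemma \ref{subfield}. The tuple $f\circ\partial_i$ is part of a block $f'$, and the corresponding projection maps $Z_{f'}$ into $Z_f$. So $R^\circ$ is closed under $\partial_i$. An identity of $T$ is a polynomial vanishing on some $f(E)^m$, hence on $Z_f^m$, so it holds in $R^\circ$. Finally, if $K\supseteq E$ is a $T$-field, then a polynomial over $E$ vanishing on $f(E)$ vanishes on $f(K)$, because $E$ is e.c.
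\end{proof}

For a packet $J$, let $B_J$ be the $E$-span of $\partial_J(E)$. By Lemma \ref{core}, every $T$-field $K$ carries ring homomorphisms $\partial_J:K\to K\otimes_EB_J$. Conversely, a compatible family of such homomorphisms which extend those of $E$ and have the identity as $0$th coordinate makes a field into a weak field.

Each $E$-algebra homomorphism $\chi:B_J\to E^{\alg}$ gives an \emph{associated embedding}
$$\sigma=(\id\otimes\chi)\circ\partial_J:K\to K\otimes_EE^{\alg}\subseteq K^{\alg}.$$
Let $\Sigma$ be the set of these maps. They are compatible with extensions of $T$-fields. If $F/E$ is regular, an element of $F\otimes_EB_J$ is a unit if and only if no $\id\otimes\chi$ kills it.

\begin{lemma}\label{sepcl}
If $K\subseteq L$ are $T$-fields, then the relative separable closure of $K$ in $L$ is a $T$-subfield.
\end{lemma}
\begin{proof}
Let $x\in L$ have a separable minimal polynomial $q$ over $K$. Let $\tilde q$ be obtained by applying $\partial_J$ to its coefficients. Then $y=\partial_J(x)$ is a root of $\tilde q$, and $\tilde q\,'(y)=\partial_J(q'(x))$ is a unit. So the coordinates of $y$ in a basis of $B_J$ solve a square system of polynomial equations over $K$ with invertible Jacobian. Hence they are separable algebraic over $K$.
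\end{proof}

We write $A\perp_NB$ for algebraic independence of $A$ and $B$ over $N$.

\begin{definition}
An extension $N\subseteq L$ of $T$-fields is \emph{$\Sigma$-separable} if it is separable and $\sigma(L)\perp_{\sigma(N)}N$ for all $\sigma\in\Sigma$. It is \emph{strongly regular} if it is also regular.
\end{definition}

\begin{remark}\label{easy}
Let $t$ be a transcendence basis of $L/N$. The condition on $\sigma$ says that $\sigma(t)$ is algebraically independent over $N$. It follows that $\Sigma$-separability is transitive in towers. It is also preserved when $L$ is replaced by an intermediate $T$-field or by a separable algebraic $T$-extension. If $L/N$ is $\Sigma$-separable, then the relative algebraic closure of $N$ in $L$ is a $T$-subfield by Lemma \ref{sepcl}, and $L$ is strongly regular over it.
\end{remark}

\begin{lemma}\label{criterion}
Let $N\subseteq L$ be $T$-fields. Suppose that every linear subspace of every $L^r$ which is definable over a finite subset of $N$ without quantifiers has a basis in $N^r$. Then $L/N$ is $\Sigma$-separable. In particular, elementary extensions are strongly regular.
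\end{lemma}
\begin{proof}
Let $\sigma$ be an element of $\Sigma$ or, in positive characteristic, the Frobenius map. For $0\neq n\in N^r$, the set $W=\{m\in L^r\mid\sum_jn_j\sigma(m_j)=0\}$ is a proper subspace. It is definable without quantifiers over $n$ and finitely many elements of $E$. So the entries of any $m\in W$ are linearly dependent over $N$. Thus $\sigma$ preserves linear independence over $N$. For the Frobenius map this is separability. For $\sigma\in\Sigma$, apply it to the monomials in a transcendence basis.

If $N\prec L$, the extension is regular, and the reduced echelon basis of a definable subspace is definable over the same parameters.
\end{proof}

\begin{lemma}\label{tensor}
Let $N\subseteq K$ and $N\subseteq L$ be $T$-fields.
\begin{enumerate}
\item If $K\otimes_NL$ is a field, it is a $T$-field extending $K$ and $L$.
\item If $L/N$ is strongly regular, then $F=\Frac(K\otimes_NL)$ is a $T$-field extending $K$ and $L$, and $F/K$ is strongly regular.
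\end{enumerate}
\end{lemma}
\begin{proof}
Put $R=K\otimes_NL$. Since $B_J$ is commutative, the maps $\partial_J$ of $K$ and $L$ combine to a ring homomorphism $R\to R\otimes_EB_J$. In (1) this makes $R$ a weak field, and $R^\circ=R$ by Lemma \ref{core}.

In (2), $R$ is a domain and $F$ is regular over $K$, hence over $E$. Let $t$ be a transcendence basis of $L/N$ and let $\sigma\in\Sigma$. The tuple $\sigma(t)$ lies in $L^{\alg}$ and is algebraically independent over $N$. So it is algebraically independent over $K$, and therefore over $\sigma(K)$. Thus $\sigma$ is injective on $K[t]$. As $R$ is a domain algebraic over $K[t]$, $\sigma$ is injective on $R$. Hence each $\partial_J$ sends nonzero elements of $R$ to units of $F\otimes_EB_J$ and extends to $F$. Again $F^\circ=F$. Finally, $t$ is a transcendence basis of $F/K$, so $F/K$ is strongly regular.
\end{proof}

\subsection{Absolute Galois groups}\label{secgal}
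Put $\tau=|\mathcal L|+\aleph_0$. The next result replaces Corollary \ref{frattini} for general $T$.

\begin{prop}\label{bound}
The group $\gal(E)$ is topologically generated by at most $\tau$ elements. In particular, $E$ has at most $2^\tau$ finite Galois extensions in $E^{\sep}$.
\end{prop}
\begin{proof}
We first make $R=E^{\sep}$ a weak field. Let $E'\subseteq R$ be finite over $E$ and let $J$ be a packet. The ring $R\otimes_EB_J$ is a finite product of Artinian local rings with separably closed residue fields. The $0$th coordinate is the residue map of one of the factors. By Hensel's lemma, the set of homomorphisms $E'\to R\otimes_EB_J$ which extend $\partial_J$ and have the inclusion as $0$th coordinate is finite and nonempty. A point of the inverse limit of these sets, over all $E'$ and $J$, gives the weak structure.

Fix a block $f$ and put $\Omega=E^{\alg}$. Let $B$ be the $\Omega$-span of $f(R)$, and let $\chi_1,\dots,\chi_r:B\to\Omega$ be its $\Omega$-algebra homomorphisms. The set $S$ of $\Omega$-points of $Z_f$ is a Zariski closed subring of $B$. Each $\chi_j(S)$ is a closed subgroup of $(\Omega,+)$ containing the infinite field $\chi_jf(E)$, so $\chi_j(S)=\Omega$. Therefore $S$ has finitely many maximal ideals with nilpotent intersection and residue field $\Omega$.

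Modulo this intersection, the homomorphism $f:E\to S$ extends to $R$. Since $R/E$ is separable algebraic, the extension lifts to a ring homomorphism $g:R\to S$ which agrees with $f$ on $E$. The embeddings $\chi_jf$ and $\chi_jg$ of $R$ into $\Omega$ agree on $E$. So $\chi_jg=\chi_jf\circ\gamma_{f,j}$ for some $\gamma_{f,j}\in\gal(E)$.

Suppose that $x\in R$ is fixed by all the $\gamma_{f,j}$. For each $f$, the elements $f(x)$ and $g(x)$ of $B$ are congruent modulo the nilradical. Both are simple roots of the image under $f$ of the minimal polynomial of $x$. Hence $f(x)=g(x)\in Z_f$, and so $x\in R^\circ$. But $R^\circ$ is a $T$-field algebraic over the e.c.\ field $E$, so $R^\circ=E$. Thus the $\gamma_{f,j}$ generate a dense subgroup of $\gal(E)$, and there are at most $\tau$ of them.
\end{proof}

\section{Model-theoretic properties of existentially closed $T$-fields}\label{secmod}
We work in a universal domain $\MM$ for the e.c.\ models of $T$, as in \cite{Pi,BY}. This is a large e.c.\ $T$-field in which every small, finitely satisfiable set of existential formulas is realized, and small tuples with the same existential type are conjugate under $\aut(\MM)$. Types are existential types, and all sets of parameters are small. If $T$ has a model companion, these are the usual notions.

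For $N\subseteq B$, the type $\tp(a/B)$ \emph{does not divide} over $N$ if for every $N$-indiscernible sequence $(B_i)_{i<\omega}$ with $B_0=B$ there is $a'$ with $a'B_i\equiv_NaB$ for all $i$. We call $\MM$ \emph{simple} if there is a cardinal $\lambda$ such that, for every finite $a$ and every $B$, $\tp(a/B)$ does not divide over some subset of $B$ of size less than $\lambda$.

We use three standard facts \cite{Pi,BY}. Dividing has finite character. Indiscernible sequences can be extended to any small index order. If $X\subseteq X'$, every $X$-indiscernible sequence has a conjugate over $X$ which is $X'$-indiscernible.

If $\MM$ is finite there is nothing to prove, so assume that it is infinite. By Proposition \ref{bound} applied to $\MM$, we can choose $E\prec\MM$ with
$$|E|\leqslant2^\tau,\qquad \MM^{\sep}=\MM E^{\sep}.$$
The field $E$ is e.c., and we use Section \ref{secreg} with this $E$.

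\subsection{Closed subfields and independence}
A small $T$-subfield $A\supseteq E$ of $\MM$ is \emph{closed} if $\MM/A$ is strongly regular. For $X\subseteq\MM$, let $\langle X\rangle$ be the set of elements fixed by $\aut(\MM/EX_0)$ for some finite $X_0\subseteq X$. Let $\cl(X)$ be the relative algebraic closure of $\langle X\rangle$ in $\MM$.

\begin{lemma}\label{closed}
\begin{enumerate}
\item The field $\cl(X)$ is closed.
\item If $M\supseteq E$ is a $T$-subfield of $\MM$, then every small strongly regular extension of $M$ embeds in $\MM$ over $M$.
\item If $D$ is closed, then every $\mathcal L$-embedding $D\to\MM$ over $E$ extends to an automorphism of $\MM$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $\langle X\rangle$ is a $T$-subfield. It is small, since its elements are determined by their types over $EX$. A subspace definable over $\langle X\rangle$ is invariant under some $\aut(\MM/EX_0)$, so its reduced echelon basis lies in $\langle X\rangle$. Apply Lemma \ref{criterion} and Remark \ref{easy}.

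(2) By Lemma \ref{tensor}, the extension can be amalgamated with $\MM$ over $M$. So its diagram is finitely satisfiable in $\MM$.

(3) Amalgamate two copies of $\MM$ along the inclusion of $D$ and the given embedding. Both copies are e.c.\ in the amalgam, so $D$ and its image have the same type.
\end{proof}

Call a $T$-field $K\supseteq E$ \emph{full} if $K^{\sep}=KE^{\sep}$. A $T$-subfield $K\supseteq E$ which is separably closed in $\MM$ is full, because $\gal(\MM)\to\gal(K)$ is onto and $\gal(\MM)\to\gal(E)$ is injective. A full field $K$ is separably closed in every $T$-field $F\supseteq K$, because $F$ and $E^{\sep}$ are linearly disjoint over $E$.

The next lemma is the usual step in the independence theorem of \cite{CH}.

\begin{lemma}\label{three}
Let $k\subseteq A,B,Y$ be subfields of an algebraically closed field with $Y\perp_kAB$. Then $(AB)^{\sep}\cap(AY)^{\sep}(BY)^{\sep}=A^{\sep}B^{\sep}$.
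\end{lemma}
\begin{proof}
Write an element $z$ of the left side as $r(\alpha,\beta)$, where $r$ is a rational function over the prime field, $\alpha$ is algebraic over $A(y)$, $\beta$ is algebraic over $B(y)$, and $y$ is a finite tuple from $Y$. Choose ring formulas $\theta(u,y)$ over $A$ and $\theta'(v,y)$ over $B$, true of $\alpha$ and $\beta$, which have finitely many solutions for every value of $y$. The field type of $y$ over $(AB)^{\alg}$ is finitely satisfiable in $k^{\alg}$. So
$$\exists u,v\ \big(\theta(u,y')\wedge\theta'(v,y')\wedge z=r(u,v)\big)$$
holds for some $y'$ in $k^{\alg}$. Hence $z\in A^{\alg}B^{\alg}$. This field is purely inseparable over $A^{\sep}B^{\sep}$, while $z$ is separable over $A^{\sep}B^{\sep}$.
\end{proof}

\begin{prop}\label{nondiv}
Let $N\subseteq A,B$ be closed. Suppose that $A$ and $B$ are linearly disjoint over $N$ and that $\MM/AB$ is $\Sigma$-separable. Then $\tp(A/B)$ does not divide over $N$.
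\end{prop}
\begin{proof}
Let $D$ be the relative algebraic closure of $AB$ in $\MM$. It is closed, and it is separable over $AB$. Let $(B_i)_{i<\omega}$ be $N$-indiscernible with $B_0=B$.

\emph{Step 1: making the sequence independent.} Extend the sequence to the left by $C=(C_k)_{k<\omega}$, obtaining an $N$-indiscernible sequence of order type $\omega+\omega$. Put $N'=\cl(C)$ and $B_i'=\cl(CB_i)$.

The fields $B_i'$ are algebraically independent over $N'$. Indeed, let a finite tuple $u$ from $\langle CB_n\rangle$ satisfy a nonzero polynomial over $\langle CB_{<n}\rangle$. For some $k$, the tuple $u$ lies in $\langle C_{<k}B_n\rangle$ and the coefficients lie in $\langle C_{<k}B_{<n}\rangle$. Take an automorphism over $NC_{<k}B_n$ sending $B_j$ to $C_{k+j}$ for $j<n$. It fixes $u$ and moves the coefficients into $N'$.

The sequence $(B_i)$ is $C$-indiscernible, so one of its conjugates over $C$ is $N'$-indiscernible. Automorphisms over $C$ preserve $N'$ as a set, so $(B_i)$ itself is $N'$-indiscernible. Choose $\varphi_i\in\aut(\MM/N')$ sending $B_0$ to $B_i$. Then $\varphi_i(B_0')=B_i'$.

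\emph{Step 2: moving $A$.} By Lemmas \ref{tensor} and \ref{closed}(2), $\Frac(B_0'\otimes_BD)$ embeds in $\MM$ over $B_0'$. By Lemma \ref{closed}(3), we may therefore replace $A$ and $D$ by conjugates over $B$ and assume that $D$ is linearly disjoint from $B_0'$ over $B$. Then $A$ is linearly disjoint from $B_0'$ over $N$.

Let $A'$ be the relative separable closure of $AN'$ in $\MM$, and let $D'$ be that of $A'B_0'$. Then $D\subseteq D'$. By Lemma \ref{tensor} and Remark \ref{easy}, $A'/N'$ is strongly regular. Since $A'\perp_{N'}B_0'$, the fields $A'$ and $B_0'$ are linearly disjoint over $N'$.

\emph{Step 3: the amalgam.} Let $M$ be the relative separable closure in $\MM$ of the compositum of all the $B_i'$. The $T$-field $L=\Frac(M\otimes_{N'}A')$ is strongly regular over $M$. From here on we view $A'$ inside $L$. The map $\id\otimes\varphi_i$ is an isomorphism from the subfield $A'B_0'$ of $D'$ onto the subfield $A'B_i'$ of $L$. Transporting $D'$ along it gives a separable algebraic $T$-extension $D_i$ of $A'B_i'$. Define
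$$R_0=L,\qquad R_{n+1}=R_n\otimes_{A'B_n'}D_n.$$

We show by induction that each $R_n$ is a field, and hence a $T$-field by Lemma \ref{tensor}(1). Suppose this holds for $n$. The fields $A'$, $B_i'$, $M$ and $D_i$ are full, so tensoring any of them with $E^{\sep}$ over $E$ gives its separable closure. Thus
$$R_{n+1}\otimes_EE^{\sep}=P\otimes_{(A')^{\sep}(B_n')^{\sep}}(A'B_n')^{\sep},$$
where $P=R_n\otimes_EE^{\sep}$ is the compositum in $L^{\sep}$ of $(A')^{\sep}$, $M^{\sep}$ and the fields $(A'B_i')^{\sep}$ with $i<n$.

Let $Y$ be the compositum of the $B_i'$ with $i\neq n$. Then $Y\perp_{N'}A'B_n'$ and $P\subseteq(A'Y)^{\sep}(B_n'Y)^{\sep}$. By Lemma \ref{three}, $P\cap(A'B_n')^{\sep}=(A')^{\sep}(B_n')^{\sep}$. Since $(A'B_n')^{\sep}$ is Galois over this intersection, the displayed tensor product is a field. Its subring $R_{n+1}$ is then a domain algebraic over $R_n$, so it is a field.

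The union $R$ of the $R_n$ is separable algebraic over $L$, so it is $\Sigma$-separable over $M$. As $M$ is full, $R/M$ is strongly regular, and $R$ embeds in $\MM$ over $M$. For each $i$ we obtain an embedding $D\subseteq D'\cong D_i\to\MM$ over $N$ which sends $B$ to $B_i$. All these embeddings agree on $A$; let $A^*$ be the common image. By Lemma \ref{closed}(3), $A^*B_i\equiv_NAB$ for every $i$.
\end{proof}

\subsection{Simplicity and supersimplicity}

\begin{lemma}\label{local}
If $a$ is a finite tuple and $B$ is closed, then $\tp(a/B)$ does not divide over some $N\subseteq B$ with $|N|\leqslant2^\tau$.
\end{lemma}
\begin{proof}
Add a predicate for $B$ and take $(A,N)\prec(\MM,B)$ with $Ea\subseteq A$ and $|A|\leqslant2^\tau$. We have $A\prec\MM$ and $N\prec B$, so $A$ and $N$ are closed by Lemma \ref{criterion} and Remark \ref{easy}. We check the other hypotheses of Proposition \ref{nondiv}. A tuple from $A$ which is linearly dependent over $B$ is linearly dependent over $N$, by elementarity.

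In characteristic $p$, extend a $p$-basis $X_N$ of $N$ to $p$-bases $X_A$ of $A$ and $X_B$ of $B$. The set $X_B$ is $p$-independent in $\MM$. The set $X_A\setminus X_N$ is $p$-independent over $A^pN$, hence by elementarity over $\MM^pB$. So $X_A\cup X_B$ is a $p$-basis of $AB$ which stays $p$-independent in $\MM$. Thus $\MM/AB$ is separable.

Let $\sigma\in\Sigma$ and $P=\sigma(\MM)$. The map $\sigma$ takes values in a finite extension of $\MM$ and is definable over $E$ in coordinates. So by elementarity, a tuple from $A$ which is algebraically dependent over $BP$ is algebraically dependent over $N\sigma(A)$. This gives $A\perp_{B\sigma(A)}P$. As $B$ is closed, $B\perp_{\sigma(B)}P$, and so $B\perp_{\sigma(AB)}P$. By transitivity, $AB\perp_{\sigma(AB)}P$.
\end{proof}

A \emph{dividing chain} for $a$ is a sequence $(b_i)_{i<\alpha}$ of finite tuples such that $\tp(a/b_{\leqslant i})$ divides over $b_{<i}$ for each $i$.

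\begin{lemma}\label{chain}
Given such a chain, there is a conjugate $(a',(b_i'))$ of $(a,(b_i))$ such that $\tp(a'/C_{i+1})$ divides over $C_i$ for each $i<\alpha$, where $C_i=\cl(b'_{<i})$.
\end{lemma}
\begin{proof}
Suppose that $b'_{<i}\equiv b_{<i}$ has been chosen. Transport the sequence which witnesses the $i$th dividing to a $b'_{<i}$-indiscernible sequence. Replace it by a conjugate over $b'_{<i}$ which is $C_i$-indiscernible, and let $b_i'$ be its first term. At the end, choose $a'$ with $a'b'_{<\alpha}\equiv ab_{<\alpha}$.
\end{proof}

\begin{theorem}\label{simple}
For every operator theory $T$, every universal domain for the e.c.\ $T$-fields is simple. In particular, if $T$ has a model companion, then all its completions are simple.
\end{theorem}
\begin{proof}
Suppose that the definition of simplicity fails for $\lambda=(2^\tau)^+$. By the finite character of dividing, some finite $a$ has a dividing chain of length $\lambda$. Take $a'$ and $C_i$ as in Lemma \ref{chain}. The union $B=\cl(b'_{<\lambda})$ of the $C_i$ is closed. By Lemma \ref{local}, $\tp(a'/B)$ does not divide over some $N\subseteq B$ of size less than $\lambda$. Then $N\subseteq C_i$ for some $i$, so $\tp(a'/C_{i+1})$ does not divide over $C_i$. This is a contradiction.
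\end{proof}

\begin{theorem}\label{super}
Let $T$ be finite and $K\models T^{\mc}$. The theory of $K$ is simple. It is supersimple if and only if $K$ is perfect, and then its SU-rank is at most $|I|$.
\end{theorem}
\begin{proof}
Take $\MM\succ K$. Simplicity is Theorem \ref{simple}. If $\MM$ is imperfect, the fields $\MM^{p^n}$ form a chain of definable additive groups, each of infinite index in the previous one. This rules out supersimplicity.

Assume that $\MM$ is perfect. By Lemma \ref{onto}, every $T$-subfield $F\supseteq E$ is algebraic over $\sigma(F)$ for each $\sigma\in\Sigma$. So $\MM/F$ is $\Sigma$-separable whenever $F$ is perfect.

In characteristic $p$, the algebra $B_I$ is spanned by $p^m$th powers for every $m$, since $E$ is perfect. Hence it is \'etale, and its tensor product with a perfect field is a product of perfect fields. As $\partial(x^{1/p})$ is the unique $p$th root of $\partial(x)$ in $\MM\otimes_EB_I$, the perfect hull of a $T$-subfield containing $E$ is again a $T$-subfield.

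Now let $N\subseteq B$ be closed and $a\in\MM$. By the above and Lemma \ref{sepcl}, the relative algebraic closure $A$ of $N(\partial a)$ is closed, in any characteristic. The field $AB$ is perfect. If $\partial a\perp_NB$, then Proposition \ref{nondiv} shows that $\tp(a/B)$ does not divide over $N$. So in Lemma \ref{chain}, the number $\trdeg(\partial a'/C_i)\leqslant|I|$ drops at each step. Dividing chains for an element therefore have length at most $|I|$.
\end{proof}

In Example \ref{examples}(2), $\sigma$ extends to the perfect hull, so the e.c.\ fields are perfect. Hence fields with a Tits endomorphism have a supersimple model companion of SU-rank at most $2$. For linear theories we can compute the rank.

\begin{cor}\label{rank}
Let $T$ be linear, $K\models T^{\mc}$ and $C=C_K$. The theory of $K$ is supersimple if and only if $K/C$ is separable, and then its SU-rank is $[K:C]$. It is stable if and only if $K/C$ is purely inseparable.
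\end{cor}
\begin{proof}
A $C$-basis of $K$ makes $K$ bi-interpretable, with parameters, with the pure field $C$, and identifies $K$ with $C^{[K:C]}$. By Theorem \ref{equiv} and Corollary \ref{frattini}, $C$ is a bounded PAC field. In characteristic $p$ we have $C^{1/p}\subseteq K$, so $C$ is perfect exactly when $K/C$ is separable. By Corollary \ref{frattini}, $C$ is separably closed exactly when $K/C$ is purely inseparable.

A bounded PAC field is supersimple exactly when it is perfect, and then it has SU-rank $1$. It is stable exactly when it is separably closed. See \cite{CP} and \cite[Fact 2.6.7]{Kim}. The Lascar inequalities give the rank of $K$.
\end{proof}

By Example \ref{graded}, different completions of $T^{\mc}$ for one Hopf algebra can have different SU-ranks. This does not happen for finite groups.

\section{Infinite systems of operators}\label{seclast}
The following examples show the role of the finiteness assumptions in Theorem \ref{mc}.
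\begin{itemize}
\item Infinitely many commuting involutions satisfy linear composition rules, but there is no model companion \cite{BK1}.
\item Two commuting automorphisms are given by finitely many operators and identities, but there is no model companion \cite{Ki}. Here only (O3) fails.
\item Take an endomorphism $\sigma$ with $\sigma^2=\id$, constants $c_n$ for $n<\omega$, and the infinitely many identities $c_n(\sigma(x)-x)=0$. An algebraically closed field with $\sigma=\id$, $c_s=1$ and all other $c_n=0$ is e.c. In a nonprincipal ultraproduct over $s$ all the $c_n$ vanish and $\sigma=\id$, so the ultraproduct is not e.c.
\end{itemize}
In Theorem \ref{simple}, identities cannot be replaced by arbitrary universal axioms, as formally real fields show.

\begin{remark}
In characteristic zero, finite rank forces finiteness of the operators. Suppose that $I$ is finite and that $K$ is a $T$-field of characteristic zero with finite SU-rank. The constants $C=\{c\mid\partial c=c\,\partial(1)\}$ form an infinite definable subfield. If $[K:C]\geqslant n$, then $C^n$ embeds definably in $K$, so the rank is at least $n$. Hence $[K:C]$ is finite, and all compositions of the operators lie in the finite-dimensional $K$-space $\End_C(K)$.
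\end{remark}

Theorem \ref{simple} is unconditional, but we do not classify the infinite operator theories which have a model companion. Nor do we describe strictness in terms of $H$ alone, apart from cases such as Example \ref{graded}.

\begin{question}
\begin{enumerate}
\item For which infinite-dimensional Hopf algebras $H$ does the theory of $H$-fields have a model companion? For group algebras the answer is in \cite{Ya}.
\item Given a finite-dimensional $H$, which degrees $[K:C]$ and which minimally transitive groups $\Gamma$ in Corollary \ref{frattini} come from e.c.\ $H$-fields?
\end{enumerate}
\end{question}

\end{document}
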